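\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\qed}{\quad$\blacksquare$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
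\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A universal Lie-Poisson space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that one separable Hilbert Lie-Poisson space contains every finite
dimensional Poisson manifold as a closed, clean Poisson-Dirac submanifold. The
symplectic leaves of the manifold are exactly its intersections with the
coadjoint orbits. No compactness, regularity, integrality, or integrability
hypothesis is needed. The universal space is a quantum reduction of the trace
class operators. An application to Lax representations is given, and it is
proved that the normal states of $W^*$-algebras are not universal.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the realization of arbitrary Poisson structures
inside linear ones. Odzijewicz and Ratiu [2003] founded the theory of Banach
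Lie-Poisson spaces and proposed to integrate and to quantize a Hamiltonian
system by mapping its phase space into such a space. Lax representations and
coherent states maps are their two main instances of this idea. The proposal
raises an existence problem: which Poisson manifolds can be found inside a
Banach Lie-Poisson space? We shall prove that all finite dimensional ones can,
and that a single Hilbert space contains them all.

The appropriate notion of embedding is indicated by the coherent states maps of
Odzijewicz [1992], which pull the Fubini-Study form back to the given
symplectic form. The Poisson counterpart of a symplectic submanifold is a
Poisson-Dirac submanifold, whose bracket is obtained from the ambient one by
Dirac's procedure (Courant [1990], Crainic and Fernandes [2004]). Brambila,
Frejlich, and Mart\'{\i}nez Torres [2020] discovered that a leaf of such a
submanifold can jump between ambient leaves, and called the submanifold clean if
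it meets the ambient leaves cleanly. Our embeddings are clean. In addition, they
send different leaves to different coadjoint orbits.

For symplectic manifolds, universal models are classical. A compact symplectic
manifold with integral class embeds in a complex projective space (Tischler
[1977], Gromov [1986]; see also Popov [1988]). One of finite integral rank is a
reduction of a symplectic vector space (Gotay and Tuynman [1989]). For Poisson
manifolds, Bojowald and Strobl [2003] found the obstruction to embedding a
regular one, leafwise symplectically, in a symplectic manifold. It is already
present for the regular part of $\mathfrak{su}(2)^*$. They also defined
leaf-to-leaf symplectic embeddings between Poisson manifolds, for which our
theorem provides a universal linear target. At the other extreme, evaluation
embeds every Poisson manifold $P$ in $C^\infty(P)^*$, and every connected
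symplectic manifold is a diffeological coadjoint orbit (Donato and
Iglesias-Zemmour [2022]). There the target depends on $P$ and lies outside the
Banach category, because the bracket loses a derivative. To our knowledge, an
embedding of a general Poisson manifold in a Banach Lie-Poisson space was not
known, even with the target allowed to depend on the manifold.

Three difficulties have to be overcome. The periods of the leaves are arbitrary
real numbers which vary from leaf to leaf. The holonomy may be complicated, so
that these periods are not given by global Casimir functions. Finally, the rank
may drop on a very irregular closed set, near which the leafwise forms are
unbounded.

The paper is organized as follows. In \S\ref{s:lax} the universal space is
defined and the embedding theorem, Theorem \ref{main}, is stated. In
\S\ref{s:strata} the holonomy of a stratum of constant rank is encoded by a
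family of projections. In \S\ref{s:fedosov} a closed two-form with arbitrary
periods is expressed as the curvature of a family of idempotents. These two
constructions are combined in \S\ref{s:stratum} to solve the problem on one
stratum, with finite differentiability across the leaves. In \S\ref{s:smoothing}
this solution is exhibited as a Schur complement of a smooth map defined on the
whole manifold. The proof is completed in \S\ref{s:proof}.

Section \ref{s:coherent} returns to dynamics and to coherent states. Every
Hamiltonian system on a regular Poisson manifold is shown to be an invariant
subsystem of a Lie-Poisson system on the universal space. We also give a twelve
dimensional Poisson manifold which has no leafwise symplectic realization by the
normal states of any $W^*$-algebra. Thus the general class of Banach Lie-Poisson
spaces is universal, whereas its quantum mechanical examples are not.

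\section{Lax maps and the universal space}
\label{s:lax}

Throughout, $P$ is a smooth, Hausdorff, second countable Poisson manifold of
dimension $n$. We write $X_h=\{\cdot,h\}=\sharp\,dh$. The symplectic form of a
leaf $L$ satisfies $\omega_L(X_h,\cdot)=dh|_{TL}$. We regard $P$ as a closed
submanifold of $\R^N$, $N=2m+2\geq4$, with coordinates $q_1,\dots,q_N$.

Banach algebras are real and associative, and $\fa^+=\R1\oplus\fa$ is the
algebra $\fa$ with a unit adjoined. For $\mu\in\fa^*$, $\xi\in\fa$, and
invertible $g$, the coadjoint actions are
\[
(\xi\cdot\mu)(a):=\mu([a,\xi]),\qquad (g\cdot\mu)(a):=\mu(g^{-1}ag).
\]
Thus $\xi\cdot\mu=-\operatorname{ad}^*_\xi\mu$ is the Hamiltonian vector of the
linear function $\xi$, and
\begin{equation}
\label{skew}
\langle\xi,\xi'\cdot\mu\rangle=\mu([\xi,\xi'])=-\langle\xi',\xi\cdot\mu\rangle.
\end{equation}

\begin{definition}
A smooth map $J:L\to\fa^*$ on a manifold $L$ is a {\bfi Lax map\/} if
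$dJ=\theta\cdot J$ for some smooth $\fa$-valued one-form $\theta$, called a
{\bfi generator}. Its two-form is
\[
\omega_J(v,v'):=J([\theta(v),\theta(v')])=\langle\theta(v),dJ(v')\rangle.
\]
\end{definition}

By \eqref{skew}, $\omega_J$ does not depend on the generator. Local generators
can be glued by a partition of unity. A finite direct sum of Lax maps is a Lax
map, and the two-forms add.

\begin{lemma}
\label{gauge}
Let $J:L\to\fa^*$ be a Lax map with generator $\theta$.
\begin{enumerate}
\item[{\rm(i)}] Locally $J(x)=g(x)\cdot\mu$, with $g$ smooth and $\mu$ constant.
\item[{\rm(ii)}] If $g$ is smooth and invertible, then $g\cdot J$ is a Lax map
with generator $g\theta g^{-1}+dg\,g^{-1}$, and
$\omega_{g\cdot J}=\omega_J-d\big(J(g^{-1}dg)\big)$.
\item[{\rm(iii)}] If $\Psi:\fa'\to\fa$ is a continuous homomorphism, then
$\xi\cdot\Psi^*\mu=\Psi^*(\Psi(\xi)\cdot\mu)$. Hence, if $\theta=\Psi(\theta')$
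with $\theta'$ smooth, $\Psi^*J$ is a Lax map with generator $\theta'$ and
two-form $\omega_J$.
\end{enumerate}
\end{lemma}

\pf For (i), solve $\dot g=\theta(\dot x)g$ along the rays of a chart. For (ii),
put $\alpha=g^{-1}dg$. Differentiation gives the generator
$g(\theta+\alpha)g^{-1}$. The Maurer-Cartan equation gives
\[
d(J(\alpha))(v,v')=-J\big([\theta v,\alpha v']+[\alpha v,\theta v']
+[\alpha v,\alpha v']\big),
\]
and the formula follows. Part (iii) is immediate. \qed

\begin{example}
\label{heisenberg}
\normalfont
Let $\mathfrak h$ have the basis $\mathsf x_a,\mathsf y_a,\mathsf z$,
$1\leq a\leq N$, whose only nonzero products are
$\mathsf x_a\mathsf y_a=\mathsf z$. Given a one-form $\gamma=\sum\gamma_a\,dq_a$
on an open subset of $P$, put $J(\mathsf x_a)=q_a$, $J(\mathsf y_a)=\gamma_a$,
$J(\mathsf z)=1$. This is a Lax map with generator
$\sum(\mathsf y_a\,dq_a-\mathsf x_a\,d\gamma_a)$, and $\omega_J=-d\gamma$.
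\quad$\blacklozenge$
\end{example}

Let $\ff$ be the real Hilbert space of noncommutative series $a=\sum a_ww$ in
countably many letters, with the norm
\[
\|a\|^2:=\sum_w(1+|w|)^2a_w^2,
\]
where $|w|$ is the length of the word $w$. The {\bfi universal Lie-Poisson
space\/} is $\fb:=\ff^*$.

\begin{proposition}
The space $\ff$ is a Banach algebra under concatenation, and $\fb$ is a Banach
Lie-Poisson space. The coadjoint orbits of the group $G$ of invertible elements
of $\ff$ are weakly immersed, weakly symplectic Hilbert manifolds, with the form
$(\xi\cdot\mu,\xi'\cdot\mu)\mapsto\mu([\xi,\xi'])$. Moreover, $\fb$ is
isomorphic to the range of a quantum reduction of the trace class operators on
$\ff$.
\end{proposition}

\pf Continuity of the product follows from the Cauchy-Schwarz inequality and the
bound $\sum_{j=0}^t(1+j)^{-2}(1+t-j)^{-2}\leq C(1+t)^{-2}$. Since $\ff$ is
reflexive, $\fb$ is a Banach Lie-Poisson space (Odzijewicz and Ratiu [2003],
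\S4). The isotropy group of $\mu$ is the group of invertible elements of the
closed, hence complemented, subalgebra $\{\xi\mid\xi\cdot\mu=0\}$. It is
therefore a Lie subgroup, and this is the hypothesis under which the statement
on orbits is proved in \S7 of the same paper.

A quantum reduction is a continuous projector whose dual has a Lie subalgebra as
its range. Let $L_a$ denote left multiplication by $a$. The map
$A\mapsto L_{A1}$ is a weak$^*$ continuous projector of the bounded operators on
$\ff$ onto a subalgebra isomorphic to $\ff$. Its predual is the required
reduction. \qed

By Lemma \ref{gauge}(i), a Lax map $J$ from a connected manifold to $\fb$ is a
smooth map into one orbit, and $\omega_J$ is the pull back of the orbit form.

\begin{theorem}
\label{main}
For every Poisson manifold $P$ and every integer $s\geq2$ there is a closed
$C^\infty$ embedding $J:P\to\fb$ with the following properties.
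\begin{enumerate}
\item[{\rm(i)}] The Poisson structure of $P$ is the Dirac pull back of the
Lie-Poisson structure: for every $p\in P$,
\[
\{(v,\xi\circ dJ_p)\mid v\in T_pP,\ \xi\in\ff,\ dJ_p(v)=\xi\cdot J(p)\}
=\{(\sharp\alpha,\alpha)\mid\alpha\in T^*_pP\}.
\]
\item[{\rm(ii)}] On every leaf $L$, $J$ is a Lax map with $\omega_J=\omega_L$.
Thus it maps $L$ smoothly and symplectically into a coadjoint orbit.
\item[{\rm(iii)}] Different leaves are mapped into different orbits of $G$.
\item[{\rm(iv)}] Over the open dense set where the rank is locally constant
there is a fiberwise linear $C^s$ map $\Theta:T^*P\to\ff$ such that
$\Theta(\alpha)\circ dJ=\alpha$ and $\Theta(\alpha)\cdot J=dJ(\sharp\alpha)$.
\end{enumerate}
\end{theorem}

The proof occupies \S\S\ref{s:strata}--\ref{s:proof}. It uses three orders of
differentiability:
\[
\nu:=n+2s+1,\qquad k:=\nu+n+2,\qquad k':=k+\nu+1.
\]

\section{Strata of constant rank}
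\label{s:strata}

Until the end of \S\ref{s:smoothing} we fix a value $r$ of the rank. Let $O$ be
the open set where the rank is at least $r$, and let $Z$ be the closed subset of
$O$ where it equals $r$. Both are unions of leaves. The set $Z$ need not be a
manifold.

\begin{lemma}
There are countably many charts $(x_i,y_i):U_i\to\R^r\times\R^{n-r}$, onto, with
$U_i\subset O$, which together with the boxes $V_i:=\{|x_i|<1,\ |y_i|<1\}$
satisfy:
\begin{enumerate}
\item[{\rm(i)}] $Z\cap U_i$ is a union of level sets of $y_i$, called {\bfi
plaques}; each is open in a leaf and has symplectic form $x_i^*\varpi_i$, for a
fixed form $\varpi_i$;
\item[{\rm(ii)}] the $V_i$ cover $Z$ and are locally finite in $O$;
\item[{\rm(iii)}] if $V_i\cap V_j\neq\emptyset$, then $\overline V_j\subset U_i$.
\end{enumerate}
\end{lemma}

\pf The splitting theorem of Weinstein [1983] covers $Z$ by charts satisfying
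(i). Add $O\setminus Z$ and take an open star refinement of this cover of $O$.
For $p\in Z$ choose a member containing $p$, a chart containing its star, and a
box of this chart, centered at $p$, whose closure lies in that member. Using an
exhaustion of $O$ by compact sets and small enough boxes, select a locally
finite family covering $Z$. Then translate and rescale the coordinates. \qed

The union $W_i$ of the finitely many $\overline V_j$ with
$V_j\cap V_i\neq\emptyset$ is compact in $U_i$. Put $T_i:=y_i(Z\cap W_i)$, and
let $B_i$ be a closed ball whose interior contains $y_i(W_i)$. Define a smooth
map $\rho_i:P\to P$, equal to the identity outside a compact subset of $U_i$, by
multiplying the coordinate $x_i$ by a function which vanishes on $W_i$. It
preserves every leaf in $Z$, and $\rho_i(x,y)=(0,y)$ on $W_i$.

Suppose that $V_i\cap V_j\neq\emptyset$. For $|y|\leq1$ let $h_{ij}(y)$ be the
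value of $y_i$ at the point $(0,y)$ of $U_j$, and extend $h_{ij}$ to a smooth
map $B_j\to B_i$. If $p\in Z\cap V_j$, the segment from $p$ to $\rho_j(p)$ lies
in a leaf and in $U_i$, so $y_i$ is constant on it. Therefore
\begin{equation}
\label{holonomy}
y_i=h_{ij}\circ y_j\quad\text{and}\quad\rho_i\circ\rho_j=\rho_i
\qquad\text{on }Z\cap V_j.
\end{equation}

Choose $\chi_i\in C_c^\infty(V_i)$ with $\sum\chi_i^2=1$ on $Z$. Choose also
$\eta_i\in C_c^\infty(V_i)$, equal to $1$ near $\supp\chi_i$, and
$\eta_i'\in C^\infty(O)$ such that $\eta_i^2+\eta_i'^2=1$.

\begin{definition}
A Banach space valued map of variables $(x,y)$ is {\bfi admissible\/} if its
derivatives $\partial_x^\alpha\partial_y^\beta$ exist and are continuous for all
$\alpha$ and all $|\beta|\leq\nu$. A map on an open subset of $Z$ is admissible
if, locally in each $V_j$, it is the restriction of an admissible map of
$(x_j,y_j)$. A leafwise one-form is admissible if its coefficients are.
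\end{definition}

Smooth maps are admissible, and so are products and leafwise differentials of
admissible maps. If $f$ is a smooth map from $V_i$ to the $C^\nu$ maps on $B_i$,
then $p\mapsto f(p)(y_i(p))$ is admissible on $Z\cap V_i$, by \eqref{holonomy}.

\medskip

We now record data at all the points obtained by iterating the maps $\rho_i$.
Let $\lambda_i:P\to\mathcal Y$ be smooth compactly supported maps into a Banach
space. For a nonempty word $w=i_1\cdots i_t$ put
\[
\Lambda_w:=\lambda_{i_1}\circ\rho_{i_1}\circ\cdots\circ\rho_{i_t}.
\]
If $w$ ends in the letter $i$, then
\begin{equation}
\label{words}
\Lambda_w\text{ depends only on }y_i\text{ in }V_i,\qquad
\Lambda_{wj}=\Lambda_w\circ\rho_j=\Lambda_w\text{ on }Z\cap V_i\cap V_j.
\end{equation}
Extend $\lambda_i$ and $\rho_i-\operatorname{id}$ to $\R^N$ with compact
support. Let $M_i\geq1$ bound both the $C_b^{k'+1}$ norm of $\Lambda_i$ and the
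norm of composition with $\rho_i$ on $C_b^{k'+1}(\R^N,\mathcal Y)$. Then
$M(w):=M_{i_1}\cdots M_{i_t}$ bounds the $C_b^{k'+1}$ norm of $\Lambda_w$. Hence
\begin{equation}
\label{finite}
p\mapsto\big(\Lambda_w(p)/M(w)\big)_w\in\ell^\infty(\mathcal Y)
\quad\text{is of class }C^{k'}.
\end{equation}

For a unital Banach algebra $\mathfrak r$, let $\cB(\mathfrak r)$ and
$\cI(\mathfrak r)$ consist of the matrices over $\mathfrak r$, indexed by
nonempty words, for which the respective norms
\[
\sup_{w'}\sum_w\big(\|b_{ww'}\|+\|b_{w'w}\|\big)\frac{M(w)}{M(w')},
\qquad \sum_{w,w'}\|a_{ww'}\|M(w)M(w')
\]
are finite. Then $\cB(\mathfrak r)$ is a Banach algebra and $\cI(\mathfrak r)$
is a Banach ideal in it. The algebra $\cB(\R)$ acts on the weighted $\ell^1$
space with basis $|w\rangle$, and it contains the shifts
$S_j|w\rangle:=|wj\rangle$.

Let $\eta$ and $\eta'$ be the diagonal matrices which multiply a word ending in
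$i$ by $\eta_i$ and $\eta_i'$. Define smooth maps $O\to\cB(\R)$ by
\[
S:=\sum_j\chi_jS_j,\qquad R:=S\eta+\eta',\qquad \Pi:=1-RR^T.
\]
The use of shifts here is a variant of the Eilenberg swindle.

\begin{lemma}
\label{projection}
The matrix $\Pi$ is symmetric, and it is idempotent on $Z$. Every $p_0\in Z$ has
a neighborhood in $O$ on which:
\begin{enumerate}
\item[{\rm(i)}] $\Pi_{ww'}=0$ unless $\Lambda_w(p_0)=\Lambda_{w'}(p_0)$ and both
words end in letters $i$ with $p_0\in V_i$;
\item[{\rm(ii)}] $\Pi|i\rangle=|i\rangle$ for every $i$ with
$p_0\in\supp\chi_i$.
\end{enumerate}
\end{lemma}

\pf We have $\eta'S=0$, and $S^TS=1$ on $Z$. So $R^TR=\eta^2+\eta'^2=1$ on $Z$,
and $\Pi$ is idempotent there. Expanding,
\[
\Pi=\eta^2-S\eta^2S^T-S\eta\eta'-\eta\eta'S^T.
\]
Near $p_0$, a nonzero entry is thus in a position $(w,w)$, $(wj,wj')$, $(wj,w)$,
or $(w,wj)$, where $w$ ends in $i$ and $p_0\in V_i\cap V_j\cap V_{j'}$. Now (i)
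follows from \eqref{words}. For (ii), note that $S^T|i\rangle=0$ and that
$\eta_i=1$, $\eta_i'=0$ near $p_0$. \qed

\section{Idempotents and closed two-forms}
\label{s:fedosov}

Line bundles produce only integral periods. We replace them by idempotents for
the Fedosov product. The product and the lifting formula \eqref{lift} below are
taken from Cuntz and Quillen [1995].

Let $\cF$ be the space of even forms $\alpha$ on $\R^N$, with values in complex
matrices of a fixed size, such that $\alpha$ and its distributional differential
have bounded continuous coefficients. It is a Banach algebra for the product
\[
\alpha\circ\alpha':=\alpha\alpha'-d\alpha\,d\alpha'.
\]
For an integrable two-form $\lambda$ put
$\tau_\lambda(\alpha):=\int\tr\alpha\wedge\lambda$. Since
$\tr(\alpha\circ\alpha'-\alpha'\circ\alpha)=2\,d\tr(d\alpha\,\alpha')$, Stokes'
theorem gives
\begin{equation}
\label{trace}
\tau_\lambda(\alpha\circ\alpha')=\tau_\lambda(\alpha'\circ\alpha)
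\end{equation}
whenever $d\alpha$ has compact support in an open set where $\lambda$ is smooth
and closed.

A smooth idempotent matrix function $e$ determines the $\circ$-idempotent
\begin{equation}
\label{lift}
\hat e:=e+\big(e-\tfrac12\big)\sum_{j\geq1}\binom{2j}{j}(de)^{2j}.
\end{equation}
Indeed, $(de)^2$ is closed and commutes with $e$, one has
$(2e-1)\circ(2e-1)=1-4(de)^2$, and $2\hat e-1=(2e-1)(1-4(de)^2)^{-1/2}$.

Let $\beta\in\cF$ be a smooth idempotent which equals a constant matrix
$\beta_\infty$ outside the unit ball. Let $\beta_{p,\varepsilon}$ be its pull
back by $q\mapsto(q-p)/\varepsilon$, and let $\delta$ be the differential in the
parameters $(p,\varepsilon)$. For a smooth two-form $\lambda$, consider the
two-form on the parameter space
\[
\Phi_\lambda:=\tau_\lambda(\beta_{p,\varepsilon}\circ
\delta\beta_{p,\varepsilon}\circ\delta\beta_{p,\varepsilon}).
\]
It depends only on $\lambda$ in the closed ball $\overline B(p,\varepsilon)$.
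The next proposition says that it is a regularization of $\lambda$, in the
spirit of de Rham's smoothing operators.

\begin{proposition}
\label{bott}
The form $\Phi_\lambda$ extends smoothly to $\varepsilon=0$. One can choose
$\beta$ and a constant $\kappa\neq0$ such that, on the set of $(p,\varepsilon)$
for which $\lambda$ is closed near $\overline B(p,\varepsilon)$, the form
$\Phi_\lambda$ is closed and restricts to $\kappa\lambda$ at $\varepsilon=0$.
\end{proposition}

\pf Write $\partial_0=\partial/\partial\varepsilon$ and
$\partial_a=\partial/\partial p_a$. Let $\mathcal L_0$ and $\mathcal L_a$ be the
Lie derivatives along the Euler field and along $\partial/\partial q_a$. Then
$\partial_a\beta_{p,\varepsilon}=-\varepsilon^{-1}
(\mathcal L_a\beta)_{p,\varepsilon}$ for $0\leq a\leq N$. After a change of
variables the powers of $\varepsilon$ cancel:
\begin{equation}
\label{kernel}
\Phi_\lambda(\partial_a,\partial_b)=\sum_{c<d}\int\lambda_{cd}(p+\varepsilon q)
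\tr\big(\beta\circ[\mathcal L_a\beta,\mathcal L_b\beta]_\circ\big)
\wedge dq_c\wedge dq_d.
\end{equation}
This is smooth at $\varepsilon=0$. If $\lambda$ is closed, then
$\delta\Phi_\lambda=\tau_\lambda(\delta\beta\circ\delta\beta\circ\delta\beta)=0$
by \eqref{trace}, because $\delta\beta$ anticommutes with the involution
$2\beta-1$.

By \eqref{kernel}, the restriction of $\Phi_\lambda$ to $\varepsilon=0$ is
$p\mapsto A(\lambda(p))$, for a constant linear map $A$ on two-covectors. This
operation preserves closedness. For constant covectors $\zeta,\zeta'$, apply it
to the closed form $\zeta(q)\,\zeta\wedge\zeta'$. We get
$\zeta\wedge A(\zeta\wedge\zeta')=0$, and in the same way
$\zeta'\wedge A(\zeta\wedge\zeta')=0$. So every decomposable two-covector is an
eigenvector of $A$. Hence $A$ is scalar on each subspace $\zeta\wedge(\R^N)^*$.
Any two of these subspaces intersect nontrivially, so $A$ is a scalar $\kappa$.

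It remains to find $\beta$ with $\kappa\neq0$. Write
$q=(z,z')\in\R^2\times\R^{2m}$. Let $e(z)$ and $e'(z')$ be Bott projections:
they equal constants $e_\infty$, $e'_\infty$ outside compact sets, and
\[
c:=\int_{\R^2}\tr e(de)^2\neq0,\qquad
c':=\int_{\R^{2m}}\tr e'(de')^{2m}\neq0.
\]
Put $g:=e\otimes e'+(1-e)\otimes e'_\infty$ and
$f:=e_\infty\otimes e'+(1-e_\infty)\otimes e'_\infty$, and define
\[
U:=\begin{pmatrix}\hat f&1-\hat f\\1-\hat f&\hat f\end{pmatrix},\qquad
\beta:=U\circ\begin{pmatrix}\hat g&0\\0&1-\hat f\end{pmatrix}\circ U.
\]
Since $U\circ U=1$, $\beta$ is idempotent. Outside a compact set, which we may
take inside the unit ball, $g=f$ and hence $\beta=\operatorname{diag}(1,0)$.

We compute $\kappa$ from \eqref{kernel} with $\lambda=dq_1\wedge dq_2$ and
$(a,b)=(1,2)$. Only the restrictions to the slices $\{z\}\times\R^{2m}$
contribute. On a slice, let $\tau':=\int\tr$, $\mathsf p:=\widehat{e'}$,
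$\mathsf p_0:=e'_\infty$, and let all products be Fedosov products. There
$\hat g=e(z)\otimes\mathsf p+(1-e(z))\otimes\mathsf p_0$, while $U$ and $\hat f$
do not depend on $z$. By the trace property,
\[
\kappa=\int_{\R^2}\tau'\big(\hat g[\partial_{z_1}\hat g,\partial_{z_2}\hat g]
\big)\,dz=c\,\tau'\big((\mathsf p-\mathsf p_0)^3\big).
\]
Finally, $(\mathsf p-\mathsf p_0)-(\mathsf p-\mathsf p_0)^3
=[\mathsf p\mathsf p_0,[\mathsf p_0,\mathsf p]]$, and $[\mathsf p_0,\mathsf p]$
has compact support. Therefore
$\kappa=c\,\tau'(\mathsf p-\mathsf p_0)=\binom{2m}{m}cc'\neq0$, by \eqref{lift}.
\qed

\section{Lax maps on a stratum}
\label{s:stratum}

\begin{definition}
A map $J_0:Z\to\fa^*$ is {\bfi tame\/} if for every $j$ there is a smooth map
$f_j:V_j\to C^{k'}(B_j,\fa^*)$ such that
\[
J_0^j(p):=f_j(p)(y_j(p)),\qquad p\in V_j,
\]
agrees with $J_0$ on $Z\cap V_j$. The maps $f_j$ are part of the data.
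\end{definition}

\begin{proposition}
\label{stratum}
There are a Banach algebra $\fa$, a tame map $J_0:Z\to\fa^*$, and a smooth
$\fa$-valued one-form $\theta_0$ on $O$ with the following properties.
\begin{enumerate}
\item[{\rm(i)}] On every leaf $L\subset Z$, $J_0$ is a Lax map with generator
$\theta_0$, and $\omega_{J_0}=\omega_L$.
\item[{\rm(ii)}] For each $i$ there are finitely many $\sigma\in\fa$ such that,
at every $p\in Z\cap\supp\chi_i$, one has $\sigma\cdot J_0(p)=0$, and the
covectors $\sigma\circ dJ_0^j(p)$ are independent of $j$ and span the conormal
space of the leaf.
\item[{\rm(iii)}] There is a separable subspace $\mathfrak s\subset\fa$ such
that, if $g\in\fa^+$ is invertible and $g\cdot J_0(p)=J_0(p')$ on $\mathfrak s$,
then $p$ and $p'$ lie on the same leaf.
\end{enumerate}
\end{proposition}

\pf The map $J_0$ will be a direct sum of three maps. The first gives
$\omega_L$ up to an exact form, the second removes this exact form, and the
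third has zero two-form and provides (ii) and (iii).

\medskip
\noindent\textit{Step 1: extension of the leafwise forms.} Let $\pi_i(y,q)$ be
the point of the disc $\{|x_i|\leq2,\ y_i=y\}$ nearest to $q\in\R^N$. It is
unique and smooth on a neighborhood of the compact set
$\{(y_i(p),p)\mid p\in\overline V_i\}$. Multiply
$\pi_i(y,\cdot)^*x_i^*\varpi_i$ by a cutoff function of $(y,q)$, compactly
supported in this neighborhood and equal to $1$ near that set. This gives
two-forms $\lambda_i^y$ on $\R^N$. Apply the construction of \S\ref{s:strata},
with $\mathcal Y$ the space of integrable two-forms, to the maps
$\lambda_i(p):=\lambda_i^{y_i(p)}$, cut off by a function in $C_c^\infty(U_i)$
equal to $1$ on $V_i$.

For $p\in Z\cap V_i\cap V_j$, the two discs through $p$ have the same
intersection with $V_i\cap V_j$, by \eqref{holonomy}. Their nearest point maps
therefore agree near $p$, on a ball whose radius is locally uniform in $p$. By
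local finiteness there is a smooth function $\varepsilon>0$ on $O$ with the
following property. For $p\in Z$, the forms $\Lambda_i(p)$ with
$p\in\supp\chi_i$ coincide on $B(p,2\varepsilon(p))$, are closed there, and pull
back to $\omega_L$ on the plaque near $p$.

\medskip
\noindent\textit{Step 2: the first summand.} Let
$\Xi:=\sum\chi_i\chi_j|i\rangle\langle j|$ and
$\beta_p:=\beta_{p,\varepsilon(p)}$. Define smooth maps $O\to\cB(\cF)$ by
\[
E':=\Pi\otimes\beta_\infty,\qquad E:=E'+\Xi\otimes(\beta_p-\beta_\infty).
\]
The difference $E-E'$ is smooth with values in $\cI(\cF)$. On $Z$, $\Xi$ is a
rank one subprojection of $\Pi$, so $E$ and $E'$ are idempotent. Put
\[
\cT_p(a):=-\operatorname{Re}\Big(\kappa^{-1}\sum_w\tau_{\Lambda_w(p)}(a_{ww})
\Big),\qquad a\in\cI(\cF).
\]
By \eqref{finite}, $p\mapsto\cT_p\in\cI(\cF)^*$ is of class $C^{k'}$. Let
$\fa_1$ be the Banach algebra of pairs $(b,b')$ in $\cB(\cF)$ with
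$b-b'\in\cI(\cF)$. As for the restricted Grassmannian (Pressley and Segal
[1986]), we use a relative trace:
\[
J^{(1)}(p)(b,b'):=\cT_p\big(E(p)b-E'(p)b'\big).
\]
By Lemma \ref{projection}(i), only words ending in a letter $i$ with $p\in V_i$
contribute. So, by \eqref{words}, $\cT_p$ can be replaced by $\cT_{\rho_j(p)}$
when $p\in Z\cap V_j$. Since $\rho_j(p)=(0,y_j(p))$, the map $J^{(1)}$ is tame.

Fix $p_0\in Z$ and work on a small piece of its plaque. By \eqref{words} we can
now replace $\cT_p$ by $\cT:=\cT_{p_0}$. Write $\tau_w:=\tau_{\Lambda_w(p_0)}$.
The matrices $c\in\cB(\cF)$ satisfying
\[
\tau_w(c_{ww'}\circ\alpha)=\tau_{w'}(\alpha\circ c_{ww'})
\qquad\text{for all }w,w'\text{ and all }\alpha\in\cF
\]
form a closed subalgebra. For such $c$ one has $\cT([c,a])=0$ whenever $c$ or
$a$ lies in $\cI(\cF)$, the sums being absolutely convergent. This subalgebra
contains $E'(p)$ by Lemma \ref{projection}(i). It contains $E(p)-E'(p)$ by Step
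1 and \eqref{trace}. Hence it contains the values of Kato's connection forms
$\vartheta:=[dE,E]$ and $\vartheta':=[dE',E']$, which satisfy
$dE=[\vartheta,E]$ and $dE'=[\vartheta',E']$. It follows that
\begin{align*}
\big(dJ^{(1)}-(\vartheta,\vartheta')\cdot J^{(1)}\big)(b,b')
&=\cT\big([\vartheta,Eb]-[\vartheta',E'b']\big)\\
&=\cT\big([\vartheta-\vartheta',Eb]+[\vartheta',Eb-E'b']\big)=0.
\end{align*}
So $(\vartheta,\vartheta')$ is a generator. Since
$\vartheta(v)\vartheta(v')=-dE(v)dE(v')$,
\[
\omega_{J^{(1)}}=-\cT(E\,dE\,dE-E'dE'dE').
\]

By Lemma \ref{projection}(ii), the one letter words $i$ with
$p_0\in\supp\chi_i$ span a common diagonal block of $E$ and $E'$. On its
complement $E=E'$. On the block, $E'$ is constant and
$E=\Xi\otimes\beta_p+(1-\Xi)\otimes\beta_\infty$. In the trace of $E\,dE\,dE$
over this block, the terms linear in $d\Xi$ vanish because $\Xi\,d\Xi\,\Xi=0$
and $\Xi(1-\Xi)=0$. The quadratic terms vanish because $\Xi$ is symmetric and
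$[d\Xi(v),d\Xi(v')]$ is skew symmetric. Thus $\omega_{J^{(1)}}$ is the pull back
of $\operatorname{Re}(\kappa^{-1}\Phi_\lambda)$ by
$p\mapsto(p,\varepsilon(p))$, where $\lambda$ is any $\Lambda_i(p_0)$ with
$p_0\in\supp\chi_i$.

\medskip
\noindent\textit{Step 3: the second summand.} Apply the homotopy formula to
$(p,t)\mapsto(p,t\varepsilon(p))$. Proposition \ref{bott} gives
$\omega_{J^{(1)}}=\omega_L+d\gamma$ on every leaf in $Z$, where
\[
\gamma:=\sum_i\chi_i(p)^2\sum_{a=1}^N\Big(\operatorname{Re}\,\kappa^{-1}
\int_0^{\varepsilon(p)}\Phi_{\Lambda_i(p)}(\partial_0,\partial_a)(p,t)\,dt
\Big)dq_a.
\]
By \eqref{kernel}, $\gamma$ is a smooth one-form on $O$. The second summand is
the smooth map of Example \ref{heisenberg}, whose two-form is $-d\gamma$.

\medskip
\noindent\textit{Step 4: the third summand.} Let
$\ell:=(1,\arctan q_1,\dots,\arctan q_N)$. Apply \S\ref{s:strata} again, with
$\mathcal Y=\R^{N+1}$ and with $\lambda_i$ equal to $\ell$ times a compactly
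supported function with values in $[0,1]$ which is $1$ on $V_i$. The matrices
\[
H_a(p):=\operatorname{diag}\big(\Lambda_w^a(p)\big)\,\Pi(p),\qquad 0\leq a\leq N,
\]
belong to $\cB(\R)$. Let $\fa_3:=\cB(\R)\oplus\mathfrak s$, where the separable
bimodule $\mathfrak s:=\cI(\R)^{N+1}$ is an ideal of square zero, and put
\[
J^{(3)}(p)(b,a_0,\dots,a_N):=\tr\big(H_0(p)a_0+\dots+H_N(p)a_N\big).
\]
Along a plaque the diagonal factor of $H_a$ may be frozen at $p_0$, and it then
commutes with $\Pi$, by Lemma \ref{projection}(i). Hence
$dH_a=[[d\Pi,\Pi],H_a]$. So $([d\Pi,\Pi],0)$ is a generator, and
$\omega_{J^{(3)}}=0$ because $J^{(3)}$ vanishes on $\cB(\R)$.

Define $f_j(p)(y)$ by the formula for $J^{(3)}(p)$, evaluating $\Lambda_w$ at
the point $(0,y)$ of $U_j$ when $|w|\geq2$, and at $p$ when $|w|=1$. Locally
only finitely many one letter words contribute, so $J^{(3)}$ is tame.

Let $\sigma$ be $|i\rangle\langle i|$, placed in the $a$-th component of
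$\mathfrak s$, and let $p\in Z\cap\supp\chi_i$. By Lemma \ref{projection}(ii),
$|i\rangle\langle i|$ commutes with $H_a(p)$, so $\sigma\cdot J^{(3)}(p)=0$.
Also, $\langle\sigma,J_0^j\rangle=\ell_a\circ\rho_i$ near $p$, whatever $j$ is.
The differentials of these functions span the annihilator of $\ker dy_i$. This
proves (ii).

Under the hypothesis of (iii), there is an invertible $b\in\cB(\R)$ with
$H_a(p')=bH_a(p)b^{-1}$ for all $a$. Choose $i$ with $\chi_i(p')\neq0$. Then
$b^{-1}|i\rangle$ is a joint eigenvector of the $H_a(p)$, with joint eigenvalue
$\ell(\rho_ip')$. Looking at a nonzero coordinate $w$ of this vector, we see
that $\ell(\rho_ip')$ is a multiple of $\Lambda_w(p)$. The latter is a multiple
of $\ell(p'')$ for some $p''$ on the leaf of $p$. Since $\ell_0=1$ and $\ell$ is
injective, $\rho_ip'=p''$. This proves (iii). \qed

\section{Smoothing by Schur complements}
\label{s:smoothing}

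The map $J_0$ is defined only on $Z$ and has finitely many transverse
derivatives. We shall write it as the Schur complement of a block triangular
functional which is smooth on all of $P$. The algebraic mechanism is the one
behind the ``chopped'' invariants of the full Toda lattice (Deift, Li, Nanda,
and Tomei [1986]).

\begin{proposition}
\label{smoothing}
There are a unital Banach algebra $\fp_r$, a separable closed unital subalgebra
$\fc_r$, and a smooth map $J_r:P\to\fp_r^*$ such that:
\begin{enumerate}
\item[{\rm(i)}] $J_r=0$ outside $O$, and $J_r(p)|_{\fc_r}\neq0$ for $p\in O$;
\item[{\rm(ii)}] on the open set $O\setminus Z$, $J_r$ is a Lax map with zero
two-form;
\item[{\rm(iii)}] on every leaf $L\subset Z$, $J_r$ is a Lax map with two-form
$\omega_L$, and near each point of $Z$ it has an admissible generator;
\item[{\rm(iv)}] near each point of $Z$ there are finitely many admissible
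$\fp_r$-valued maps $\hat\sigma$ such that $\hat\sigma\cdot J_r=0$ and the
covectors $\hat\sigma\circ dJ_r$ span the conormal spaces of the leaves;
\item[{\rm(v)}] if $\fc\supset\fc_r$ is a closed subalgebra, $g$ is invertible
in $\fc$, and $g\cdot J_r(p)=J_r(p')$ on $\fc$ for some $p,p'\in Z$, then $p$
and $p'$ lie on the same leaf.
\end{enumerate}
\end{proposition}

\pf We use the data of Proposition \ref{stratum}. All functionals on $\fa$ are
extended to $\fa^+$ by the value $0$ at $1$.

\medskip
\noindent\textit{Step 1: a smooth family of operators.} Let $\FF_i$ be the space
of restrictions to $T_i$ of $C^k$ functions on $B_i$, with the quotient norm.
Let $1_i\in\FF_i$ be the constant function, and let $\FF$ be the $\ell^1$ sum of
the $\FF_i$. We denote by $Y$ the variable of these functions. For $p\in V_i$
put
\[
K_i(p):\FF_i^{n-r}\to\FF_i,\qquad K_i(p)f:=(Y-y_i(p))\cdot f.
\]
Let $\zeta_j$ be a smooth function, supported in the open unit ball and equal to
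$1$ near $y_j(\supp\chi_j)$. When $V_i\cap V_j\neq\emptyset$, the formula
$g_{ji}f:=\zeta_j\,(f\circ h_{ij})$ defines a bounded operator $\FF_i\to\FF_j$.
Let $z\in C^\infty(O)$ vanish exactly on $Z$. Put
\[
K:=\sum_i\eta_iK_i,\qquad Q:=\sum_{i,j}\chi_j\chi_ig_{ji},\qquad
u:=\sum_j\chi_j1_j,
\]
and define
\[
D:=(K,\ 1-Q,\ z,\ u):\quad
\EE:=\FF^{n-r}\oplus\FF\oplus\FF\oplus\R\longrightarrow\FF.
\]
The map $D$ is smooth on $O$. Let $\psi\in\EE^*$ be the last coordinate.

For $p\in Z$ define $\varphi(p)\in\FF^*$ by
$\varphi(p)f:=\sum_j\chi_j(p)f^j(y_j(p))$, where $f=(f^j)$. By \eqref{holonomy},
$\varphi K=0$, $\varphi Q=\varphi$, and $\varphi u=1$. Thus
\begin{equation}
\label{phi}
\varphi D=\psi\qquad\text{on }Z.
\end{equation}
The map $\varphi$ is admissible. Indeed, the extension of least Sobolev norm is
a bounded linear map $\FF_j\to H^k(\R^{n-r})\subset C_b^{\nu+1}$, so evaluation
at $y\in T_j$ extends to a $C^\nu$ map $\R^{n-r}\to\FF_j^*$.

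\medskip
\noindent\textit{Step 2: transport of $D$ along the leaves.} Let
$\Gamma:=\sum_{i,j}(\chi_i\,d\chi_j-\chi_j\,d\chi_i)g_{ji}$. We claim that near
each $p_0\in Z$ there is a smooth one-form $\Gamma'$, with values in the bounded
operators on $\EE$, such that
\begin{equation}
\label{transport}
dD=\Gamma D-D\Gamma'\qquad\text{along the plaques.}
\end{equation}
Let $I_0:=\{i\mid p_0\in\supp\chi_i\}$. Write $A\approx0$ if, along the plaques
near $p_0$, one has $A=\sum_{i\in I_0}K_iA_i$ with $A_i$ smooth. Such an $A$
factors smoothly through $D$, because $\eta_i=1$ near $p_0$ for $i\in I_0$. For
$i,j,l\in I_0$,
\begin{equation}
\label{congruences}
g_{ji}K_i\approx0,\qquad g_{lj}g_{ji}-g_{li}\approx0,\qquad
g_{ji}1_i-1_j\approx0.
\end{equation}
The first relation follows from \eqref{holonomy} and Hadamard's lemma applied to
$h_{ij}(Y)-h_{ij}(y_j(p))$. For the second, \eqref{holonomy} shows that
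$h_{ij}\circ h_{jl}=h_{il}$ on $T_l$ near $y_l(p_0)$. So all functions in the
range of $g_{lj}g_{ji}-g_{li}$ vanish on a fixed neighborhood of $y_l(p_0)$ in
$T_l$. On such functions $K_l(p)$ has a right inverse, smooth in $p$: multiply
by $(Y-y_l(p))/|Y-y_l(p)|^2$, cut off near $y_l(p_0)$. The third relation is
proved in the same way.

Since $\sum\chi_i^2=1$ on $Z$, the relations \eqref{congruences} give
$dQ\approx[\Gamma,Q]$ and $du\approx\Gamma u$. We now factor the four components
of $\Gamma D-dD$ through $D$.

Consider first $K$. For $i\in I_0$ one has $dK_i=0$ along the plaques and
$\Gamma K_i\approx0$. For $i\notin I_0$, both $\Gamma$ and $Q$ vanish on $\FF_i$
near $p_0$. On these summands $\Gamma K-dK$ takes values in
$\bigoplus_{i\notin I_0}\FF_i$, where $1-Q$ is the identity. The second
component is $\Gamma(1-Q)+dQ\approx(1-Q)\Gamma$. The third vanishes along the
plaques, and the fourth is $\Gamma u-du\approx0$. This proves \eqref{transport}.

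\medskip
\noindent\textit{Step 3: the smooth functional.} Define $C(p):\fa^+\to\FF$ by
\[
C(p)a:=\sum_j\chi_j(p)\,\langle a,f_j(p)(Y)\rangle\big|_{T_j}.
\]
This map is $C^\infty$ on $O$, since the finitely differentiable variable of
$f_j$ is now the dummy variable $Y$. Let $e'(p):\fa^+\to\FF^{n-r}$ have the
components
\[
\chi_j(p)\int_0^1\big\langle a,(\nabla f_j(p))\big(y_j(p)+t(Y-y_j(p))\big)
\big\rangle\,dt.
\]
Since $k'=k+\nu+1$, the map $e'$ is $C^\nu$ on $O$ and admissible on $Z$. By
Taylor's formula,
\begin{equation}
\label{taylor}
Ca=Ke'a+\sum_j\chi_jJ_0^j(a)\,1_j\qquad\text{on }O.
\end{equation}
Define $e:\fa^+\to\EE$ by $e:=(e',0,0,J_0)$ on $Z$ and by $e:=(0,0,z^{-1}C,0)$
on $O\setminus Z$. In both cases $De=C$ and $e(1)=0$. Moreover, $\psi e=J_0$ on
$Z$ and $\psi e=0$ on $O\setminus Z$.

Let $\fp_r$ be the Banach algebra of matrices
\[
x=\begin{pmatrix}a_1&b&c\\0&a&b'\\0&0&a_3\end{pmatrix}\in
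\begin{pmatrix}
\mathcal L(\EE)&\mathcal L(\fa^+,\EE)&\EE\hat\otimes\FF^*\\
0&\fa^+&\fa^+\hat\otimes\FF^*\\0&0&\mathcal L(\FF)\end{pmatrix}.
\]
Here $\mathcal L$ denotes bounded operators and $\hat\otimes$ is the projective
tensor product. The matrices multiply as operators on
$\EE\oplus\fa^+\oplus\FF$, with $a$ acting by left multiplication. Define a
smooth map $I:O\to\fp_r^*$ by
\[
I(x):=\tr(Dc)+\tr(Cb')-\psi(b(1)),
\]
where $\tr$ is the contraction on $\FF\hat\otimes\FF^*$.

\medskip
\noindent\textit{Step 4: elimination.} Let $g_1:=1+e$, with $e$ in position
$(1,2)$. The matrix $g_1^{-1}xg_1$ is obtained from $x$ by replacing $b$ with
$b+a_1e-ea$ and $c$ with $c-eb'$. Therefore
\[
I_1(x):=(g_1\cdot I)(x)=\tr(Dc)-\psi(b(1))+\psi(e(a)).
\]
We have $I(g_1^{-1}dg_1)=-\psi(de(1))=0$, so this transformation does not change
two-forms, by Lemma \ref{gauge}(ii).

On $O\setminus Z$ the last term of $I_1$ vanishes. Take the diagonal one-form
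whose only nonzero entry is $a_1=-z^{-1}dD$, with values in the third summand of
$\EE$. It is a generator of $I_1$. Since $I_1$ vanishes on diagonal matrices,
its two-form is zero. Thus $I$ satisfies (ii).

On $Z$, let $g_2:=1+1\otimes\varphi$, with $1\otimes\varphi$ in position
$(2,3)$. Conjugation by $g_2$ leaves $a$ and $b$ unchanged and replaces $c$ with
$c+b(1)\otimes\varphi$. By \eqref{phi},
\begin{equation}
\label{normal}
I_2(x):=(g_2g_1\cdot I)(x)=\tr(Dc)+J_0(a).
\end{equation}
Again $I_1(g_2^{-1}dg_2)=0$. By \eqref{transport},
$\operatorname{diag}(\Gamma',\theta_0,\Gamma)$ is a local generator of $I_2$ on
the leaves, and $\omega_{I_2}=\omega_{J_0}=\omega_L$. Since $g_1^{\pm1}$ and
$g_2^{\pm1}$ are admissible, $I$ satisfies (iii).

Take $\sigma$ as in Proposition \ref{stratum}(ii), for an index $i$ such that
$\chi_i\neq0$ at the given point, and place it in position $(2,2)$. It fixes
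$I_2$. So the admissible map $\hat\sigma:=(g_2g_1)^{-1}\sigma g_2g_1$ satisfies
$\hat\sigma\cdot I=0$. Its entries $b'$ and $c$ are $\sigma\otimes\varphi$ and
$-e(\sigma)\otimes\varphi$. Differentiate \eqref{taylor} and use $\varphi K=0$.
For every $v\in T_pP$, $p\in Z$, we obtain
\[
\langle\hat\sigma,dI(v)\rangle=\varphi\big(dC(v)\sigma-dD(v)e(\sigma)\big)
=\sum_j\chi_j^2\,\langle\sigma,dJ_0^j(v)\rangle.
\]
Hence $I$ satisfies (iv).

\medskip
\noindent\textit{Step 5: extension to $P$.} Choose nonnegative functions
$t_j\in C_c^\infty(O)$ with no common zero in $O$. If the numbers
$\epsilon_j>0$ decrease fast enough, then $t:=\sum\epsilon_jt_j$, $tD$, and
$tC$, extended by zero, are smooth on $P$. Put
$J_r:=\operatorname{diag}(t^{-1},1,t)\cdot I$ on $O$, that is,
\[
J_r(x)=t^2\tr(Dc)+t\tr(Cb')-t\,\psi(b(1)),
\]
and put $J_r:=0$ elsewhere. This map is smooth. Since $I$ vanishes on diagonal
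matrices, (ii) and (iii) pass from $I$ to $J_r$. So does (iv), after conjugating
$\hat\sigma$: the additional term in $dJ_r$ has the form $\xi\cdot J_r$, and
isotropy elements annihilate it by \eqref{skew}.

Let $\fc_r$ be the closed algebra generated by the three diagonal idempotents,
by $\mathfrak s$ in position $(2,2)$, by all $g_1(p)$ and $g_2(p)$ with
$p\in Z$, and by one entry $b$ with $\psi(b(1))=1$. It is separable, and (i)
holds.

Under the hypothesis of (v), $I_2(p')=\tilde g\cdot I_2(p)$ on $\fc$, for some
$\tilde g$ invertible in $\fc$. Write $\tilde g=g_ug_d$ in $\fc$, with $g_d$
diagonal and $g_u$ unipotent, and let $b,b'$ be the entries $(1,2)$ and $(2,3)$
of $g_u$. For $a\in\mathfrak s$ we have $a-ab'\in\fc$ and
$g_u^{-1}(a-ab')g_u=a-ba$. The functionals $I_2(p')$ and $g_d\cdot I_2(p)$
vanish in positions $(1,2)$ and $(2,3)$, by \eqref{normal}. Evaluating at
$a-ab'$ therefore gives
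\[
J_0(p')(a)=\big((g_d)_{22}\cdot J_0(p)\big)(a).
\]
Proposition \ref{stratum}(iii) now gives (v). \qed

\section{Proof of the embedding theorem}
\label{s:proof}

The algebras $\fp_r$ depend on $P$, and their duals need not be Banach
Lie-Poisson spaces. The following lemma removes both defects.

\begin{lemma}
\label{lifting}
Let $\mathfrak d$ be a unital Banach algebra. Let countably many admissible
$\mathfrak d$-valued maps $f(x,y)$ be given on open subsets of Euclidean spaces,
each with at most $n$ variables $y$. Then there is a continuous unital
homomorphism $\Psi:\ff\to\mathfrak d$ such that each $f$ equals
$\Psi\circ\tilde f$, where $\tilde f$ is of class $C^s$ and is smooth in $x$.
\end{lemma}

\pf By partitions of unity we may assume that each $f$ has compact support in a
cube. Expand it in a real Fourier series $f=\sum c_\iota e_\iota$, where
$e_\iota$ has frequencies $\iota'$ in $x$ and $\iota''$ in $y$. For every $t$,
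\[
\|c_\iota\|\leq C_t(1+|\iota'|)^{-t}(1+|\iota''|)^{-\nu}.
\]
Since $\nu-2s>n$, all the sums
$\sum\|c_\iota\|(1+|\iota'|)^t(1+|\iota''|)^{2s}$ are finite.

Assign a separate letter $X_\iota$ to each nonzero coefficient of each $f$, and
put
\[
\Psi(X_\iota):=\delta_f\,\|c_\iota\|^{-1/2}c_\iota,\qquad
\tilde f:=\delta_f^{-1}\sum_\iota\|c_\iota\|^{1/2}e_\iota X_\iota.
\]
Unused letters are sent to zero. Choose the constants $\delta_f>0$ so that
$\sum\|\Psi(X)\|^2\leq1/2$, where the sum is over all letters and the norm on
$\mathfrak d$ is submultiplicative. Then $\sum_w\|\Psi(w)\|^2<\infty$, so $\Psi$
extends continuously to $\ff$. The letters are orthogonal, so the series for
$\tilde f$ converges uniformly together with the required derivatives. \qed

\noindent\textbf{Proof of Theorem \ref{main}}. Let
$\mathfrak d:=\mathfrak h^+\oplus\bigoplus_r\fp_r$, the sum being over the
finitely many values of the rank. Let $J':P\to\mathfrak d^*$ be the direct sum
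of the maps $J_r$ and of the map of Example \ref{heisenberg} with $\gamma=0$.
Apply Lemma \ref{lifting} to the following countable family:
\begin{itemize}
\item the coefficients of the generators given by Example \ref{heisenberg} and
Proposition \ref{smoothing}(ii), (iii), and the maps $\hat\sigma$, on countably
many charts covering the sets concerned (on a stratum we take admissible local
extensions);
\item the constants $\mathsf x_a$, and a dense sequence in each $\fc_r$.
\end{itemize}
Define $J:=\Psi^*\circ J':P\to\fb$. This map is smooth. Its composition with a
continuous linear map $\fb\to\R^N$, given by lifts of the $\mathsf x_a$, is the
closed embedding $P\subset\R^N$. So $J$ is a closed embedding.

\medskip
(ii) On a leaf $L$ of dimension $r$, every summand of $J'$ is a Lax map. The
summand $J_r$ has two-form $\omega_L$, and the others have two-form zero. The
local generators lift smoothly along the plaques, so Lemma \ref{gauge}(iii)
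applies. Let $\theta$ denote a generator of $J|_L$.

\medskip
(i) Let $p\in L$. The lifts of the $\hat\sigma$ show that every covector
$\alpha$ conormal to $L$ at $p$ equals $\sigma\circ dJ_p$ for some
$\sigma\in\ff$ with $\sigma\cdot J(p)=0$. Suppose that $dJ_p(v)=\xi\cdot J(p)$.
By \eqref{skew}, $\alpha(v)=\langle\sigma,\xi\cdot J(p)\rangle=0$ for all such
$\alpha$, so $v\in T_pL$. For $v'\in T_pL$,
\[
\langle\xi,dJ_p(v')\rangle=-\langle\theta(v'),dJ_p(v)\rangle=\omega_L(v,v').
\]
This says that $v=\sharp(\xi\circ dJ_p)$.

Conversely, let $\alpha\in T_p^*P$ be arbitrary. By (ii), the covector
$\alpha-\theta(\sharp\alpha)\circ dJ_p$ is conormal to $L$. Write it as
$\sigma\circ dJ_p$ with $\sigma\cdot J(p)=0$. Then
$\xi:=\theta(\sharp\alpha)+\sigma$ satisfies $\xi\circ dJ_p=\alpha$ and
$\xi\cdot J(p)=dJ_p(\sharp\alpha)$.

\medskip
(iv) Near a point where the rank is locally constant, the stratum is open. There
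the lifted generator and the lifts of the $\hat\sigma$ are $C^s$ maps. Choose a
local frame of the conormal bundle among the covectors $\hat\sigma\circ dJ_r$.
The element $\xi$ just constructed is then linear in $\alpha$ and $C^s$ in $p$.
Glue these local solutions by a partition of unity.

\medskip
(iii) Suppose that $J(p')=g\cdot J(p)$ with $g\in G$, and that the rank $r$ at
$p$ is at least the rank at $p'$. The closure of $\Psi(\ff)$ contains $\fc_r$,
and in particular the unit of $\fp_r$. Let $\fc$ be its intersection with
$\fp_r$. The component $g_r$ of $\Psi(g)$ is invertible in $\fc$, and
$J_r(p')=g_r\cdot J_r(p)$ on $\fc$. By Proposition \ref{smoothing}(i),
$J_r(p')\neq0$, so the rank at $p'$ is also $r$. By Proposition
\ref{smoothing}(v), $p$ and $p'$ lie on the same leaf. \qed

\section{Lax representations and coherent states}
\label{s:coherent}

By Theorem \ref{main}(ii), $J$ takes every Hamiltonian trajectory of any Poisson
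manifold to a solution of a Lax equation
$\dot\mu=-\operatorname{ad}^*_{\xi(t)}\mu$, with $\xi(t)\in\ff$ smooth. When the
rank is constant, one Hamiltonian on $\fb$ serves for all trajectories.

\begin{corollary}
Let $P$ be regular and let $J$ be as in Theorem \ref{main}. For every
$h\in C^\infty(P)$ there is $H\in C^s(\fb)$ such that $H\circ J=h$ and
$X_H\circ J=dJ\circ X_h$. Thus Hamilton's equations for $h$ are the restriction
of $\dot\mu=-\operatorname{ad}^*_{DH(\mu)}\mu$ to the closed invariant
submanifold $J(P)$.
\end{corollary}

\pf Let $\pi$ be the projection onto $P$ of a tubular neighborhood of $J(P)$ in
the Hilbert space $\fb$. Put
\[
H(\mu):=h(\pi\mu)+\big\langle\Theta(dh(\pi\mu)),\,\mu-J(\pi\mu)\big\rangle,
\]
and cut it off away from $J(P)$. Since $\Theta(dh)\circ dJ=dh$, we get
$DH(J(p))=\Theta(dh(p))$. The claim follows from Theorem \ref{main}(iv). \qed

We do not know whether $\Theta$ can be chosen $C^\infty$, or continuous at the
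points where the rank changes. Parts (i)--(iii) of Theorem \ref{main} hold at
these points without restriction.

Infinite dimensions are necessary in Theorem \ref{main}. A finite dimensional
coadjoint orbit has finitely generated $\pi_2$. On the other hand, the group of
spherical periods of $T^*(\R^3\setminus\mathbb Z^3)$, with a suitable magnetic
term, is not finitely generated.

\medskip

One may ask whether the image of $J$ can be made to consist of quantum states.
Let $\fu$ be the Lie algebra of skew Hermitian elements of a $W^*$-algebra. Its
real predual $\fu_*$ is a Banach Lie-Poisson space which contains the normal
states, up to the factor $i$ (Bona [2000], Odzijewicz and Ratiu [2003]).
Generators of Lax maps into $\fu_*$ are required to take values in $\fu$. The
answer is negative, because the unitary group acts by isometries.

\begin{lemma}
\label{isometric}
Let $M$ be a connected manifold and $\cK:M\times\R_+\to\fu_*$ a smooth map such
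that each $\cK_y=\cK(\cdot,y)$ is a Lax map, with two-form depending smoothly on
$y$. For $y_0$ in a residual set the following holds. The norm $\Delta(x)$ of
the restriction of $\partial_y\cK(x,y_0)$ to the isotropy algebra of
$\cK(x,y_0)$ is independent of $x$. If it is zero, then
$\partial_y\omega_{\cK_y}$ is exact at $y_0$.
\end{lemma}

\pf Fix a metric on $M$, a compact set $M_0\subset M$, and an integer $A$.
Consider the set of $y$ such that every tangent vector $v$ over $M_0$ satisfies
$d\cK_y(v)=\xi\cdot\cK_y$ for some $\xi$ with $\|\xi\|\leq A|v|$. This set is
closed, by weak$^*$ compactness and \eqref{skew}. As $A$ varies, these sets
cover $\R_+$. By Baire's theorem and an exhaustion of $M$, for a residual set of
$y_0$ such a bound holds near every point $(x,y_0)$.

Locally write $\cK(x,y_0)=g(x)\cdot\mu$, with $g$ smooth and unitary. Put
$\cK':=g^{-1}\cdot\cK$ and $\dot\cK:=\partial_y\cK'|_{y_0}$. The local bound
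persists for $\cK'$. So for a tangent vector $v$ and $y=y_0+t$ there are bounded
elements $\xi_t$ with $d\cK'_y(v)=\xi_t\cdot\cK'_y$. Expanding in $t$,
\[
t\,d\dot\cK(v)=\xi_t\cdot\mu+t\,\xi_t\cdot\dot\cK+O(t^2).
\]
Any weak$^*$ cluster point $\xi$ of $\xi_t$, as $t\to0$, lies in the isotropy
algebra $\fu_\mu$. Restricting the equation to $\fu_\mu$ removes the term
$\xi_t\cdot\mu$ and gives $d\dot\cK(v)=\xi\cdot\dot\cK$ on $\fu_\mu$. The group
$\exp(\R\xi)$ acts isometrically on $\fu_\mu$. Hence
$\Delta=\|\dot\cK|_{\fu_\mu}\|$ has derivative zero in every direction, and it
is constant.

Suppose that $\Delta=0$. Since
$\omega_{\cK'_y}(v,v')=t\langle\xi_t,d\dot\cK(v')\rangle+O(t^2)$, we get
$\partial_y\omega_{\cK'_y}(v,v')=\langle\xi,d\dot\cK(v')\rangle=0$ at $y_0$. By
Lemma \ref{gauge}(ii),
\[
\partial_y\omega_{\cK_y}=-d\langle dg\,g^{-1},\partial_y\cK\rangle
\qquad\text{at }y_0.
\]
The form $dg\,g^{-1}$ differs from a global generator of $\cK_{y_0}$ by isotropy
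elements, on which $\partial_y\cK$ vanishes. So the primitive is globally
defined. \qed

\begin{theorem}
Let $\mathfrak g$ be the twelve dimensional Lie algebra of real matrices
\[
\begin{pmatrix}a_1&b&c\\0&A&b'\\0&0&a_3\end{pmatrix},\qquad
A\in\mathfrak{so}(3),
\]
with diagonal blocks of sizes $1,3,1$. For no $W^*$-algebra is there a smooth
map $J:\mathfrak g^*\to\fu_*$ whose restriction to every leaf $L$ is a Lax map
with $\omega_J=\omega_L$.
\end{theorem}

\pf For $y>0$ consider the functionals $\mu_y:=c+yA_{12}$ and
$\mu'_y:=c+yb'_1-b_2$. We join them to the origin through three smooth families,
each lying in one leaf when $y$ is fixed.
\begin{itemize}
\item The $SO(3)$-orbit of $\mu_y$ is a sphere, on which the leafwise form is
$y$ times a fixed area form.
\item Let $g_1(t)$ be unipotent with the single off-diagonal entry $b_1=ty$, and
$g_2(t)$ with the single entry $b'_2=t$. As in \eqref{normal}, the path
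$g_2(t)g_1(t)\cdot\mu'_y$, $0\leq t\leq1$, joins $\mu'_y$ to $\mu_y$.
\item The path
$\operatorname{diag}(t^{-1},1,t)\cdot\mu'_y=t^2c+t(yb'_1-b_2)$, $0<t\leq1$,
tends to $0$ as $t\to0$, and so does its derivative in $y$.
\end{itemize}
Suppose that $J$ exists. Compose the three families with $J$, and choose $y_0$
in the three residual sets of Lemma \ref{isometric}. Since $J$ is smooth at the
origin, $\Delta$ tends to zero along the last path. Hence $\Delta=0$ on both
paths, and therefore on the sphere. By the lemma, the area form of the sphere is
exact, which is impossible. \qed

\section*{References}
\addcontentsline{toc}{section}{References}

\begin{description}

\item Bojowald, M. and Strobl, T. [2003] Poisson geometry in constrained
systems, {\it Rev. Math. Phys.} {\bf 15}, 663--703.

\item Bona, P. [2000] Extended quantum mechanics, {\it Acta Phys. Slovaca}
{\bf 50}, 1--198.

\item Brambila, L.C., Frejlich, P., and Mart\'{\i}nez Torres, D. [2020]
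Coregular submanifolds and Poisson submersions, arXiv:2010.09058.

\item Courant, T. [1990] Dirac manifolds, {\it Trans. Amer. Math. Soc.}
{\bf 319}, 631--661.

\item Crainic, M. and Fernandes, R.L. [2004] Integrability of Poisson brackets,
{\it J. Diff. Geom.} {\bf 66}, 71--137.

\item Cuntz, J. and Quillen, D. [1995] Algebra extensions and nonsingularity,
{\it J. Amer. Math. Soc.} {\bf 8}, 251--289; Cyclic homology and
nonsingularity, {\it ibid.}, 373--442.

\item Deift, P., Li, L.C., Nanda, T., and Tomei, C. [1986] The Toda flow on a
generic orbit is integrable, {\it Comm. Pure Appl. Math.} {\bf 39}, 183--232.

\item Donato, P. and Iglesias-Zemmour, P. [2022] Every symplectic manifold is a
(linear) coadjoint orbit, {\it Canad. Math. Bull.} {\bf 65}, 345--360.

\item Gotay, M.J. and Tuynman, G.M. [1989] $\R^{2n}$ is a universal symplectic
manifold for reduction, {\it Lett. Math. Phys.} {\bf 18}, 55--59.

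\item Gromov, M. [1986] {\it Partial Differential Relations.} Springer-Verlag.

\item Odzijewicz, A. [1992] Coherent states and geometric quantization,
{\it Comm. Math. Phys.} {\bf 150}, 385--413.

\item Odzijewicz, A. and Ratiu, T.S. [2003] Banach Lie-Poisson spaces and
reduction, {\it Comm. Math. Phys.} {\bf 243}, 1--54; arXiv:math/0210207.

\item Popov, V.A. [1988] Closed 2-forms and embedding theorems for arbitrary
symplectic manifolds, {\it Soviet Math. (Iz. VUZ)} {\bf 32} (4), 60--66.

\item Pressley, A. and Segal, G. [1986] {\it Loop Groups.} Oxford University
Press.

\item Tischler, D. [1977] Closed 2-forms and an embedding theorem for symplectic
manifolds, {\it J. Diff. Geom.} {\bf 12}, 229--235.

\item Weinstein, A. [1983] The local structure of Poisson manifolds,
{\it J. Diff. Geom.} {\bf 18}, 523--557.

\end{description}

\end{document}
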